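\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\two}{\mathtt{2}}
\newcommand{\twos}{\overline{\mathtt{2}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A Complete Criterion for the Embeddability of Joins into Double Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We assign to every finite simplicial complex $M$ a rational number $\nu(M)\in[0,1]$, its weight, which refines the van Kampen obstruction. We prove that a join $M*N$ embeds into the Euclidean space of twice its dimension if and only if $\nu(M)+\nu(N)\le 1$. There is no hypothesis on $M$ or $N$. In each dimension at least two, the weights that occur are exactly the endpoints of the middle-thirds Cantor set. This answers a question of Parsa, and proves his conjecture that a join of two non-embeddable complexes can embed even when one of them has non-zero obstruction modulo 2.

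The weights also decide the embeddability of joins with more factors, and for every $r\ge2$ we find $r$ complexes whose join embeds while no join of fewer of them does. Finally, for every prime $p$, we show that the Smith index of a $\Z_p$-complex is obtained by rounding up an invariant which is additive under joins and lies in a totally ordered group.
\end{abstract}

\maketitle

\section{Introduction}

Every $m$-dimensional simplicial complex embeds into $\R^{2m+1}$. Following Parsa~\cite{Pa}, we say that it \emph{embeds into double dimension} when $\R^{2m}$ suffices. For $m\ge3$ this happens exactly when its van Kampen obstruction vanishes. This paper settles the following problem, which is Question~1 of \cite{Pa}.

\begin{question}\label{q:main}
Which properties of the complexes $M$ and $N$ decide whether their join $M*N$ embeds into double dimension?
\end{question}

The join embeds if one of the two obstructions vanishes \cite{Pa}, so suppose that neither does. The first results were all negative. Gr\"unbaum~\cite{Gr} proved that joins of van Kampen--Flores complexes do not embed. It is implicit in the work of Bestvina, Kapovich and Kleiner~\cite{BKK} that $M*N$ does not embed if both obstructions are non-zero modulo 2. Melikhov and Shchepin~\cite{MS}, and Parsa and Skopenkov~\cite{PS}, obtained non-embeddability when a sphere of the right dimension maps equivariantly into the deleted join of one factor.

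Parsa discovered the opposite behavior. The main theorem of \cite{Pa} says that $M*N$ does embed when both obstructions vanish modulo 2. Complexes with a non-zero obstruction of this kind had been constructed by Melikhov~\cite{Me09}, who later gave a short geometric proof of Parsa's theorem \cite{Me22}; see also \cite{Sk}. This leaves the mixed case, in which exactly one obstruction vanishes modulo 2. For it, \cite{Pa} gives a sufficient condition for non-embeddability, and conjectures that embeddable joins occur as well, already for 2-dimensional factors.

Our answer to Question~\ref{q:main} uses one number for each factor. Let $M$ have dimension $m$, and let $H=H^{2m+1}(M^{*2}_\Delta;\Z)$ be the top cohomology of its deleted join. Let $t$ be the involution of $H$, and put $s=1+t$ and $d=1-t$. The van Kampen obstruction is an element of $H/sH$, so it is a subset $\Theta_0$ of $H$. Define digits $w_1,w_2,\dots$ and subsets $\Theta_1,\Theta_2,\dots$ by
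\begin{equation}\label{eq:rule}
(w_{i+1},\Theta_{i+1})=
\begin{cases}
(0,\ d^{-1}\Theta_i)&\text{if }\Theta_i\cap dH\ne\emptyset,\\
(2,\ s\Theta_i)&\text{otherwise,}
\end{cases}
\end{equation}
where $d^{-1}$ denotes the preimage. The \emph{weight} of $M$ is $\nu(M)=\sum_{i\ge1}w_i3^{-i}$.

\begin{theorem}\label{t:main}
Let $M$ and $N$ be complexes of any dimensions $m,n\ge0$. Then $M*N$ embeds into $\R^{2(m+n+1)}$ if and only if
\[
\nu(M)+\nu(N)\le1.
\]
If both weights are positive, then $M*N$ embeds into no Euclidean space of smaller dimension.
\end{theorem}

Let $E=\{0,1,\frac13,\frac23,\frac19,\frac29,\frac79,\frac89,\dots\}$ be the set of endpoints of the intervals in the construction of the middle-thirds Cantor set.

\begin{theorem}\label{t:values}
The weight of every complex lies in $E$. It is zero if and only if the van Kampen obstruction vanishes, and it is at most $1/3$ if and only if the obstruction vanishes modulo 2. For every $m\ge2$, each element of $E$ is the weight of an $m$-dimensional complex.
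\end{theorem}

In these terms Parsa's theorem is the inequality $\frac13+\frac13\le1$, and the result from \cite{BKK} is $\frac23+\frac23>1$. Two 2-complexes of weights $\frac23$ and $\frac13$ prove Parsa's conjecture. More generally, $M$ has an embeddable join with some complex of non-zero obstruction exactly when $\nu(M)<1$. No coarser invariant can answer Question~\ref{q:main}: if $\nu(M)<\nu(M')$ and $\nu(N)=1-\nu(M)$, then $M*N$ embeds and $M'*N$ does not.

The weights suffice for any number of factors, although it is then not enough to look at the factors in pairs.

\begin{theorem}\label{t:many}
There is a computable, commutative and associative operation $\odot$ on $E$ such that $\nu(M*N)=\nu(M)\odot\nu(N)$. For every $r\ge2$ the following hold.
\begin{enumerate}
\item The join $M_1*\dots*M_r$ embeds into double dimension if and only if $\nu(M_1)\odot\dots\odot\nu(M_r)=0$.
\item There are complexes $M_1,\dots,M_r$, of any prescribed dimensions at least two, whose join embeds into double dimension, while the join of no proper non-empty subfamily does.
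\end{enumerate}
\end{theorem}

Parsa derives his theorem from the behavior of the Smith index $I(K)$, the first degree in which the integral Smith class of a free $\Z_p$-complex $K$ vanishes. He shows that $I(K*L)\le I(K)+I(L)$, that the inequality can be strict, and, by a computer calculation, that $I(K)$ and $I(L)$ together with their mod 2 versions do not determine $I(K*L)$. For the index with coefficients modulo an odd prime, sharp bounds are known from \cite{GKPS,GG}. Our last result says that the failure of additivity of $I$ is caused entirely by rounding.

\begin{theorem}\label{t:smith}
For every prime $p$ there are a totally ordered abelian group $\Gamma_p$, containing $\Z$ as an ordered subgroup, and an invariant $\iota(K)\in\Gamma_p$ of $\Z_p$-complexes, such that
\[
\iota(K*L)=\iota(K)+\iota(L)\qquad\text{and}\qquad I(K)=\min\{n\in\Z:\iota(K)\le n\}.
\]
In particular, $I(K*L)$ is always $I(K)+I(L)$ or $I(K)+I(L)-1$.
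\end{theorem}

\head{Method of Proof}
We keep track of the whole module $H$ over $\Z[\Z_2]$, together with the coset $\Theta_0$. Joins become tensor products, and Question~\ref{q:main} asks when a certain tensor vanishes. Since $sd=0$, the words in $d$ and $s^{-1}$ define a filtration of $H$ indexed by $E$, and the weight is the first level that meets $\Theta_0$. Duality reverses the filtration by $q\mapsto1-q$. This makes the tensor vanish when the weights add up to at most 1. Otherwise we map the two modules to a dual pair of finite modules, on which the tensor can be seen to survive. A gluing construction shows that every module and coset come from a complex.

Filtrations of this kind, and the string modules used with them, go back to Gelfand and Ponomarev~\cite{GP} and Ringel~\cite{Ri}. The vanishing of a tensor is described by dual conditions on its factors in a general criterion of Herzog~\cite{He}. Finitely generated $\Z[\Z_2]$-modules have been classified \cite{Le}. We do not need these results, and prove the required algebra directly. The group $\Gamma_p$ is modeled on the totally ordered local equivalence group of Dai, Hom, Stoffregen and Truong~\cite{DHST} in knot Floer homology; see \cite{Li} for a related group in Khovanov homology.

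\head{Organization of the Paper}
Section~\ref{s:prelim} recalls the Smith classes and translates our problem into algebra. Section~\ref{s:weight} describes the weight by a filtration, and Section~\ref{s:tensor} treats tensor products. Theorem~\ref{t:smith} is proved in Section~\ref{s:smith} and the embedding theorems in Section~\ref{s:embed}. The gluing construction is postponed to Section~\ref{s:real}. We close with some remaining questions.

\section{Smith Classes and Pointed Modules}\label{s:prelim}

\head{Convention}
Simplicial complexes are finite and non-empty. We write $\Z_p=\Z/p\Z$, and a \emph{$\Z_p$-complex} is a complex with a free simplicial action of $\Z_p$. Cohomology has integer coefficients. Tensor products are over $\Z$ and carry the diagonal action.

\subsection{The Smith Index}
We follow \cite{Wu} and \cite[Section 2]{Pa}. Put $\Lambda=\Z[t]/(t^p-1)$, $s=1+t+\dots+t^{p-1}$ and $d=1-t$. On a free $\Lambda$-module we have $\ker d=\operatorname{im}s$ and $\ker s=\operatorname{im}d$. Hence a $\Z_p$-complex $K$ has a \emph{resolution}, that is, a sequence of cochains $\psi_j\in C^j(K)$ with
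\[
s\psi_0=1,\qquad \delta\psi_j=d\psi_{j+1}\quad(j\text{ even}),\qquad \delta\psi_j=s\psi_{j+1}\quad(j\text{ odd}).
\]
The \emph{Smith class} $A^j(K)$ is the class of $s\psi_j$ in the cohomology of $sC^*(K)$ for even $j$, and the class of $d\psi_j$ in the cohomology of $dC^*(K)$ for odd $j$. These classes do not depend on the resolution and are natural under equivariant maps. The \emph{Smith index} $I(K)$ is the least $j$ with $A^j(K)=0$. The antipodal sphere has $I(S^k)=k+1$.

The following is the shortening lemma of \cite[Section 5]{Pa}.

\begin{lemma}\label{l:short}
For $n\ge1$, we have $I(K)\le n$ if and only if some resolution has $\psi_j=0$ for all $j\ge n$.
\end{lemma}

\begin{proof}
Such a resolution gives $A^n(K)=0$. Conversely, let $k=I(K)$. Then $\delta\psi_{k-1}=\delta(u\eta)$ for some cochain $\eta$, where $u=s$ for even $k$ and $u=d$ for odd $k$. Replace $\psi_{k-1}$ by $\psi_{k-1}-u\eta$ and all later terms by zero. Since $sd=0$, this is again a resolution.
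\end{proof}

\subsection{Pointed Modules}
From now on $p=2$, except in Section~\ref{s:smith}. For $k\ge1$ we then have
\[
sd=0,\qquad s^k=2^{k-1}s,\qquad d^k=2^{k-1}d,\qquad s^k+d^k=2^k.
\]

\begin{definition}
A \emph{pointed module} $(H,x)$ is a finitely generated $\Lambda$-module $H$ with a coset $x+sH$, where $dx=0$. It is \emph{null} if $x\in sH$. A \emph{morphism} $(H,x)\to(H',y)$ is a $\Lambda$-homomorphism taking $x$ into $y+sH'$. The \emph{tensor product} of $(H,x)$ and $(H',y)$ is $(H\otimes H',x\otimes y)$.
\end{definition}

The tensor product is well defined because $sa\otimes y=s(a\otimes y)$ and $x\otimes sb=s(x\otimes b)$. For the same reason it is null whenever a factor is null. We omit $x$ from the notation when it is understood.

Fix $m\ge0$. For a $\Z_2$-complex $X$ of dimension at most $2m+1$, let $H(X)$ be $H^{2m+1}(X)$, pointed by $x=[\psi_{2m+1}]$. We have $dx=0$ since $d\psi_{2m+1}=\delta\psi_{2m}$. The rule $d\psi\mapsto\psi$ identifies $dC^*(X)$ with $C^*(X)/sC^*(X)$. The cohomology of the latter in degree $2m+1$ is $H(X)/sH(X)$, and $A^{2m+1}(X)$ corresponds to the coset of $x$. It follows that equivariant maps induce morphisms, that $H(X)$ is null if and only if $I(X)\le2m+1$, and that $H(S^{2m+1})=(\Z,1)$ with the trivial action.

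\begin{lemma}\label{l:join}
Let $X$ and $Y$ be $\Z_2$-complexes of dimensions at most $2m+1$ and $2n+1$. Then the pointed module $H(X*Y)$, taken in degree $2m+2n+3$, is $H(X)\otimes H(Y)$.
\end{lemma}

\begin{proof}
After a shift of degrees by one, the augmented cochain complex of a join is the tensor product of those of the factors. Top cohomology is a cokernel, so the two modules agree. For dimension reasons there are equivariant maps $f\colon X\to S^{2m+1}$ and $g\colon Y\to S^{2n+1}$. The pullbacks $x$ and $y$ of the fundamental classes represent the cosets of $X$ and $Y$. The map $f*g$ pulls the fundamental class of $S^{2m+2n+3}$ back to $x\otimes y$.
\end{proof}

\subsection{The Van Kampen Obstruction}
The \emph{deleted join} $M^{*2}_\Delta\subset M*M$ consists of the simplices $\sigma*\tau$ with $\sigma,\tau$ disjoint, possibly empty, simplices of $M$. Exchanging the two copies of $M$ makes it a $\Z_2$-complex. When we write $H(M^{*2}_\Delta)$, we always take $m=\dim M$. We use the following known facts.

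\begin{proposition}\label{p:known}
Let $M$ be an $m$-dimensional complex and let $(H,x)=H(M^{*2}_\Delta)$.
\begin{enumerate}
\item If $M$ embeds into $\R^k$, then there is an equivariant map $M^{*2}_\Delta\to S^k$. Hence $I(M^{*2}_\Delta)\le k+1$, and for $k=2m$ the module $(H,x)$ is null.
\item If $m\ge1$, then $H/sH$ is the $2m$-th cohomology of the quotient of the deleted product of $M$, and $x+sH$ is the van Kampen obstruction.
\item If $m\ge3$ and $(H,x)$ is null, then $M$ embeds into $\R^{2m}$.
\item For every complex $N$ there is an equivariant isomorphism $(M*N)^{*2}_\Delta\cong M^{*2}_\Delta*N^{*2}_\Delta$.
\end{enumerate}
\end{proposition}

For (1) and (4) see \cite[Section 5.5]{Ma}. Statement (2) comes from the equivariant map of the deleted join onto the suspension of the deleted product, which collapses two copies of $M$ and so is an isomorphism on $H^{2m+1}$; see \cite[Lemma 4]{PS} and \cite[Section 6]{Pa}. Statement (3) is then the theorem of van Kampen, Shapiro and Wu \cite{Sh,Wu}. For $m=0$ we take $x+sH$ as the definition of the obstruction. As it lies in the top degree, the obstruction vanishes modulo 2 exactly when $x\in2H+sH$.

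\section{The Weight of a Pointed Module}\label{s:weight}

\begin{definition}
The \emph{weight} of a pointed module $(H,x)$ is $\nu(H,x)=\sum_{i\ge1}w_i3^{-i}$, where the digits $w_i$ are produced by \eqref{eq:rule} from $\Theta_0=x+sH$.
\end{definition}

Thus $\nu(M)$ is the weight of $H(M^{*2}_\Delta)$.

\head{Notation}
A \emph{word} is a finite, possibly empty, string of digits $\zero$ and $\two$. Exchanging the two digits turns $w$ into $w^c$. We write $0.w$ for the number with ternary digits $w$, and $0.w\twos$ when $w$ is followed by infinitely many twos. These numbers form the set $E$. The \emph{gaps} of the Cantor set are the disjoint open intervals $(0.w\zero\twos,\ 0.w\two)$. Note that $1-0.w\twos=0.w^c$.

\medskip
For any $\Lambda$-module $H$, finitely generated or not, define submodules $F_q=F_qH$, $q\in E$, by
\[
F_0=0,\qquad F_1=H,\qquad F_{q/3}=dF_q,\qquad F_{(2+q)/3}=s^{-1}F_q.
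\]
Every $\Lambda$-homomorphism respects these submodules. They increase with $q$. Indeed, if $q<q'$ have different first digits, then $F_q\subset dH\subset\ker s\subset F_{q'}$. The general case follows by applying $d$ and $s^{-1}$ according to the common initial digits.

\begin{proposition}\label{p:min}
The weight of a pointed module $(H,x)$ belongs to $E$. It is the least $q\in E$ with $x\in F_qH+sH$.
\end{proposition}

\begin{proof}
Let $E_i=\{q\in E:\Theta_i\cap F_q\ne\emptyset\}$. All $\Theta_i$ are non-empty, so $1\in E_i$. If $w_{i+1}=0$, then $E_i\cap[0,\frac13]=\frac13E_{i+1}$. If $w_{i+1}=2$, then $\Theta_i$ misses $dH=F_{1/3}$, and $E_i=\frac13(2+E_{i+1})$. Therefore $\inf E_i=0.w_{i+1}w_{i+2}\cdots$, and if the infimum is attained for some $i$, then it is attained for $i=0$.

We first show that the digits are eventually constant. Put $B_0=sH$ and $A_0=\ker d$. Obtain $B_{i+1}$ and $A_{i+1}$ from $B_i$ and $A_i$ by the operation, $d^{-1}$ or $s$, that takes $\Theta_i$ to $\Theta_{i+1}$. By induction, $\Theta_i$ is a coset of $B_i$ contained in $A_i$, and $2A_i\subset B_i$.

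Let $G_q$ be the increasing filtration defined like $F_q$, with $s$ and $d$ exchanged. Then $(B_0,A_0)=(G_{1/3},G_{2/3})$. By induction, $(B_i,A_i)=(G_a,G_b)$ for a gap $(a,b)$ of length $3^{-i-1}$. These gaps are distinct, and $H/(sH+dH)$ is finite. So $A_i$ and $B_i$ have different images in $H/(sH+dH)$ for only finitely many $i$.

Now suppose that $w_i=0$ and $w_{i+1}=2$. The first condition gives $B_i\supset\ker d\supset sH$. The second says that the elements of $\Theta_i\subset A_i$ lie outside $B_i+dH=B_i+sH+dH$. Hence this happens only finitely often, and there is an $n$ such that all $w_i$ with $i>n$ are equal.

If they equal 2, then $\inf E_n=1\in E_n$. If they equal 0, then $\Theta_n$ meets $d^kH\subset2^{k-1}H$ for every $k$. Thus $\Theta_n$, as an element of the finitely generated abelian group $H/B_n$, is divisible by every power of 2. It is also killed by 2, so it is zero. This means that $0\in E_n$.
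\end{proof}

Since $F_0=0$ and $F_{1/3}+sH=2H+sH$, we obtain the following.

\begin{corollary}\label{c:basic}
A pointed module $(H,x)$ has weight zero if and only if it is null, and weight at most $1/3$ if and only if $x\in2H+sH$. If there is a morphism $H\to H'$, then $\nu(H)\ge\nu(H')$.
\end{corollary}

\head{Remark}
The weight is computed in finitely many steps of integer linear algebra. The digits after $w_i$ are all 0 exactly when $0\in\Theta_i$. They are all 2 exactly when $\Theta_i$ misses $\bigcup_kF_{1-3^{-k}}=\bigcup_k\ker s^k$, and this union stabilizes. By the proof above, one of the two tests eventually succeeds.

\head{Examples}
With the trivial action, $(\Z,1)$ has weight 1 and $(\Z_{2^k},1)$ has weight $1-3^{-k}$. With the action $t=-1$, the module $(\Z_{2^{k+1}},2^k)$ has weight $2\cdot3^{-k-1}$.

\section{Tensor Products and Their Weights}\label{s:tensor}

The algebraic core of the paper is the following statement.

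\begin{theorem}\label{t:tensor}
The tensor product of pointed modules $(H,x)$ and $(H',y)$ is null if and only if $\nu(H,x)+\nu(H',y)\le1$.
\end{theorem}

\subsection{Skew Pairings}
A \emph{skew pairing} is a biadditive map $\beta\colon H\times H'\to\Q/\Z$ with $\beta(ta,tb)=-\beta(a,b)$, or equivalently with $\beta(sa,b)=\beta(a,db)$. Skew pairings are the homomorphisms $(H\otimes H')/s(H\otimes H')\to\Q/\Z$. So the tensor product is non-null exactly when $\beta(x,y)\ne0$ for some skew pairing $\beta$.

Let $H^\vee=\operatorname{Hom}(H,\Q/\Z)$, with the action $(tf)(a)=-f(ta)$. Then $sf=f\circ d$ and $df=f\circ s$. A skew pairing is the same thing as a $\Lambda$-homomorphism $H'\to H^\vee$. For a subgroup $A\subset H$, let $A^\perp\subset H^\vee$ be its annihilator.

\begin{lemma}\label{l:perp}
For every $q\in E$ we have $(F_qH)^\perp=F_{1-q}H^\vee$.
\end{lemma}

\begin{proof}
This is clear for $q=0$ and $q=1$. By induction it suffices to check that $(dA)^\perp=s^{-1}(A^\perp)$ and $(s^{-1}A)^\perp=d(A^\perp)$. The first identity is immediate. For the second, note that $s$ induces an injection $H/s^{-1}A\to H/A$. Since $\Q/\Z$ is injective, the homomorphisms vanishing on $s^{-1}A$ are exactly the $g\circ s=dg$ with $g\in A^\perp$.
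\end{proof}

\subsection{String Modules}
Let $w=w_1\cdots w_n$ be a word. A \emph{$w$-chain} in a module is a sequence $z_0,\dots,z_n$ such that
\[
z_i=sz_{i-1}\quad\text{if }w_i=\two,\qquad\qquad z_{i-1}=dz_i\quad\text{if }w_i=\zero.
\]
By the definition of the filtration, $z_0\in F_{0.w\twos}$ if and only if $z_0$ begins a $w$-chain. Likewise $z_0\in F_{0.w\two}$ if and only if it begins one with $sz_n=0$.

Let $e_0,\dots,e_n$ be the basis of $\Z^{n+1}$. Define matrices $S$ and $D$ by $Se_{i-1}=e_i$ if $w_i=\two$, and $De_i=e_{i-1}$ if $w_i=\zero$. Each sends the remaining basis vectors to zero. Then $SD=DS=0$. Put
\[
T=2-S-D,\qquad P_w=\Z^{n+1}/T\Z^{n+1}.
\]
On $P_w$ we have $S-1=1-D$, and we let $t$ act by this map. Then $s=S$, $d=D$ and $1-t^2=SD=0$. We point $P_w$ by $e_0$. The basis vectors form a $w$-chain with $se_n=0$, so $\nu(P_w)\le0.w\two$.

\begin{lemma}\label{l:string}
Let $w$ be a word.
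\begin{enumerate}
\item If $H$ is any $\Lambda$-module, $z\in F_{0.w\two}H$ and $dz=0$, then some $\Lambda$-homomorphism $P_w\to H$ sends $e_0$ to $z$.
\item In $P_w$, the group $\ker d/sP_w$ has order two and is generated by $e_0$.
\item There is a perfect skew pairing $\langle\ ,\ \rangle\colon P_w\times P_{w^c}\to\Q/\Z$ with $\langle e_0,e_0\rangle=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a $w$-chain with $z_0=z$ and $sz_n=0$, and send $e_i$ to $z_i$. Since $sd=0$, we have $sz_{i-1}=0$ if $w_i=\zero$, and $dz_i=0$ if $w_i=\two$. So the map carries $S$ to $s$ and $D$ to $d$. In particular it vanishes on the image of $T$.

(2) The directed graph of $S+D$ is an orientation of a path, so it has no cycles. After reordering the basis, $T$ is therefore triangular with diagonal entries 2. Hence each element of $P_w$ has exactly one representative with all coordinates 0 or 1. Both $S$ and $D$ preserve the set of these vectors. In terms of them, $sP_w$ consists of the vectors supported on $\{i:w_i=\two\}$, and $\ker d$ of those supported on $\{0\}\cup\{i:w_i=\two\}$.

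(3) For the word $w^c$, the matrices $S$, $D$, $T$ are replaced by the transposes $D^\top$, $S^\top$, $T^\top$. So
\[
\langle a,b\rangle=b^\top T^{-1}a \pmod\Z
\]
is a well-defined perfect pairing of the two cokernels. Since $S$ commutes with $T$, we have $\langle Sa,b\rangle=\langle a,S^\top b\rangle$, which says that the pairing is skew. By triangularity the diagonal entries of $T^{-1}$ are $1/2$.
\end{proof}

\begin{lemma}\label{l:onto}
If $\nu(H,x)\ge0.w\two$, then there is a morphism $(H,x)\to P_w$.
\end{lemma}

\begin{proof}
Put $q=0.w\zero\twos$. By Proposition~\ref{p:min}, $x\notin F_qH+sH$. Choose $f\in H^\vee$ which vanishes on $F_qH+sH$ but not on $x$. Then $df=0$, and $f\in F_{1-q}H^\vee$ by Lemma~\ref{l:perp}. As $1-q=0.w^c\two$, Lemma~\ref{l:string}(1) gives a homomorphism $P_{w^c}\to H^\vee$ with $e_0\mapsto f$. This is a skew pairing of $H$ with $P_{w^c}$. By Lemma~\ref{l:string}(3) it comes from a $\Lambda$-homomorphism $\phi\colon H\to P_w$, and
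\[
\langle\phi(x),e_0\rangle=f(x)\ne0.
\]
Since $\langle sa,e_0\rangle=\langle a,de_0\rangle=0$ for all $a$, we have $\phi(x)\notin sP_w$. But $d\phi(x)=0$, so $\phi(x)\in e_0+sP_w$ by Lemma~\ref{l:string}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tensor}]
Let $q$ and $q'$ be the two weights. Suppose that $q+q'\le1$. By Proposition~\ref{p:min} we may choose the representatives so that $x\in F_qH$ and $y\in F_{1-q}H'$. Any $\Lambda$-homomorphism $H'\to H^\vee$ takes $y$ into $F_{1-q}H^\vee=(F_qH)^\perp$. So every skew pairing vanishes on $(x,y)$, and the product is null.

Suppose that $q+q'>1$. Let $w$ be the longest common initial word of the expansions of $1-q'$ and $q$ in the digits $\zero,\two$. Then $1-q'\le0.w\zero\twos$ and $0.w\two\le q$. The first inequality says that $q'\ge0.w^c\two$. Lemma~\ref{l:onto} gives morphisms $H\to P_w$ and $H'\to P_{w^c}$. The pairing of Lemma~\ref{l:string}(3) pulls back to a skew pairing with value $1/2$ on $(x,y)$.
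\end{proof}

\subsection{The Product of Weights}
Let $Q_w$ be the $\Lambda$-module with generators $z_0,\dots,z_n$, subject to the relations of a $w$-chain and to $dz_0=0$. We point it by $z_0$.

\begin{lemma}\label{l:models}
We have $\nu(P_w)=0.w\two$ and $\nu(Q_w)=0.w\twos$. Together with the zero module, these realize every element of $E$.
\end{lemma}

\begin{proof}
The upper bounds follow from the defining chains. The product $P_w\otimes P_{w^c}$ is non-null by Lemma~\ref{l:string}(3). So Theorem~\ref{t:tensor} gives $\nu(P_w)>1-0.w^c\two=0.w\zero\twos$, and the next element of $E$ is $0.w\two$. For each $k$, the rule $z_i\mapsto e_i$ is a morphism $Q_w\to P_{w\two^k}$. Hence $\nu(Q_w)\ge0.w\two^{k+1}$ for all $k$.
\end{proof}

\begin{proposition}\label{p:odot}
The weight of $H\otimes H'$ depends only on $\nu(H)$ and $\nu(H')$.
\end{proposition}

\begin{proof}
Let $q\in E$, and let $R$ be a pointed module of weight $1-q$. By Theorem~\ref{t:tensor},
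\[
\nu(H\otimes H')\le q\iff H\otimes H'\otimes R\text{ is null}\iff\nu(H)+\nu(H'\otimes R)\le1.
\]
So $H$ enters only through its weight. By symmetry the same is true of $H'$.
\end{proof}

We define $\odot$ by $\nu(H)\odot\nu(H')=\nu(H\otimes H')$. This operation is commutative and associative, and $q\odot q'=0$ if and only if $q+q'\le1$. It is computed by applying \eqref{eq:rule} to a tensor product of the modules in Lemma~\ref{l:models}. In one case that we need, it is concatenation.

\begin{lemma}\label{l:concat}
Let $k\ge1$, and let $w$ be a word which is empty or ends in $\zero$, and in which no $k$ consecutive digits are equal. Then
\[
0.w\twos\ \odot\ 0.\two^k\zero^k\twos\ =\ 0.w\two^k\zero^k\twos.
\]
\end{lemma}

\begin{proof}
Write $Q=Q_w$, with generators $z_0,\dots,z_n$. The hypotheses give $d^kz_i=0$ for all $i$, and $s^kz_i=0$ for $i<n$. They also allow a $\Lambda$-homomorphism $\lambda$ from $Q$ to the trivial module $\Z$ with $\lambda(z_n)=1$ and $\lambda(z_i)=0$ for $i<n$. Checking on generators, we find
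\begin{equation}\label{eq:lambda}
2^ka=\lambda(a)\,s^kz_n\qquad(a\in Q).
\end{equation}
The modules $R=Q_{\two^k\zero^k}$ and $Q'=Q_{w\two^k\zero^k}$ have the presentations
\[
R=(\Z x\oplus\Lambda y)/\Lambda(2^kx-d^ky),\qquad Q'=(Q\oplus\Lambda z)/\Lambda(s^kz_n-d^kz),
\]
where $tx=x$. They are pointed by $x$ and $z_0$. By Corollary~\ref{c:basic} and Lemma~\ref{l:models}, it suffices to find morphisms in both directions between $Q\otimes R$ and $Q'$.

Define $Q\otimes R\to Q'$ by $a\otimes x\mapsto a$ and $a\otimes uy\mapsto\lambda(a)uz$ for $u\in\Lambda$. This is equivariant, and it respects the relation of $R$ by \eqref{eq:lambda}. Define $Q'\to Q\otimes R$ by $a\mapsto a\otimes x$ and $z\mapsto z_n\otimes y$. This respects the relation of $Q'$, because
\[
d^k(z_n\otimes y)=z_n\otimes d^ky+d^kz_n\otimes ty=2^kz_n\otimes x=s^kz_n\otimes x.\qedhere
\]
\end{proof}

\section{The Smith Index of the Join}\label{s:smith}

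In this section $p$ is any prime. The last non-zero Smith class need not lie in the top dimension, so we work with whole cochain complexes.

\begin{definition}
A bounded cochain complex $C$ of finitely generated $\Lambda$-modules is \emph{admissible} if $C^i$ is free for $i\ne0$, and $C^0$ is the direct sum of a trivial module $\Z e$ and a free module. The invariant elements of $C^0$ modulo $sC^0$ then form a group of order $p$, generated by $e$. An equivariant cochain map is \emph{local} if it induces an isomorphism of these groups. We write $C\le D$ if there is a local map $D\to C$. Let $\Gamma_p$ be the set of classes $[C]$, where $C$ and $D$ are identified if $C\le D\le C$.
\end{definition}

\begin{proposition}\label{p:group}
The tensor product makes $\Gamma_p$ a totally ordered abelian group.
\end{proposition}

\begin{proof}
Tensor products and $\Z$-duals of free $\Lambda$-modules are free. So $C\otimes D$ and $C^*=\operatorname{Hom}(C,\Z)$ are admissible when $C$ and $D$ are. Composites and tensor products of local maps are local. Thus $\Gamma_p$ is a partially ordered commutative monoid, whose zero is $\Z$ placed in degree 0. The evaluation $C^*\otimes C\to\Z$ sends $e^*\otimes e$ to 1. The coevaluation $\Z\to C\otimes C^*$ sends 1 to $e\otimes e^*$ plus an invariant element of the free summand. Both maps are therefore local, and $[C^*]=-[C]$.

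It remains to compare an arbitrary $C$ with $\Z$. Suppose there is no local map $\Z\to C$. The element $\delta e$ is invariant in the free module $C^1$, so it lies in $sC^1$. It does not lie in $s\delta C^0$, since $\delta e=s\delta c$ would make $1\mapsto e-sc$ a local map. Choose a homomorphism $sC^1\to\Q/\Z$ which vanishes on $s\delta C^0$ but not on $\delta e$. As $sC^1$ is free abelian, it lifts to $\phi\colon sC^1\to\Q$. Then
\[
f(c)=\phi(s\delta c),\qquad c\in C^0,
\]
is integer valued, invariant, and zero on $\delta C^{-1}$. So it defines an equivariant cochain map $C\to\Z$. The integer $f(e)=p\,\phi(\delta e)$ is not divisible by $p$, so this map is local.
\end{proof}

For a $\Z_p$-complex $K$, let $C(K)$ be its augmented cochain complex with degrees raised by one. It is admissible: $C(K)^0=\Z e$, and $\delta e$ is the constant cochain 1. We put $\iota(K)=[C(K)]$.

\begin{proof}[Proof of Theorem~\ref{t:smith}]
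Additivity follows from $C(K*L)\cong C(K)\otimes C(L)$. There is no non-zero cocycle in $C(K)^0$, so $\iota(K)>0$. Let $\Sigma_p$ be a single orbit of $p$ points. We embed $\Z$ into $\Gamma_p$ by sending 1 to $\iota(\Sigma_p)$.

For $n\ge1$ consider the admissible complex
\[
W_n=\bigl(\Z e\xrightarrow{\ s\ }\Lambda\xrightarrow{\ d\ }\Lambda\xrightarrow{\ s\ }\cdots\longrightarrow\Lambda\bigr)
\]
with $n$ copies of $\Lambda$. An equivariant cochain map $W_n\to C(K)$ with $e\mapsto e$ is the same as a resolution with $\psi_j=0$ for $j\ge n$. There is always a map with $e\mapsto pe$: send the generator of the first copy of $\Lambda$ to the constant cochain 1, and the other generators to zero. If a local map $W_n\to C(K)$ exists, then an integer combination of the two maps has $e\mapsto e$. So Lemma~\ref{l:short} gives
\begin{equation}\label{eq:W}
I(K)\le n\iff\iota(K)\le[W_n].
\end{equation}

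We claim that $[W_n]=n$. Let $J$ be the join of $n$ copies of $\Sigma_p$, so that $\iota(J)=n$. Since $\dim J=n-1$, we have $I(J)\le n$, and $n\le[W_n]$ by \eqref{eq:W}. The dual of $W_n$ is a chain complex with $\Z$ in degree 0 and free modules in degrees $1,\dots,n$. The dual of $C(J)$ is exact in degrees below $n$, because $J$ is homotopy equivalent to a wedge of $(n-1)$-spheres. Hence the identity of $\Z$ extends, one degree at a time, to an equivariant chain map from the former to the latter. Its dual is a local map $C(J)\to W_n$, so $[W_n]\le n$.

The formula for $I(K)$ now follows from \eqref{eq:W} and $\iota(K)>0$. As the order is total, the formula says that $I(K)-1<\iota(K)\le I(K)$. Adding these inequalities for $K$ and $L$ gives the last assertion.
\end{proof}

\section{Embeddability of Joins}\label{s:embed}

Lemma~\ref{l:join} and Proposition~\ref{p:known}(4) give an isomorphism of pointed modules
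\begin{equation}\label{eq:join}
H\bigl((M*N)^{*2}_\Delta\bigr)\cong H(M^{*2}_\Delta)\otimes H(N^{*2}_\Delta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:tensor}, the module \eqref{eq:join} is null if and only if $\nu(M)+\nu(N)\le1$. By Proposition~\ref{p:known}, this condition is always necessary for an embedding, and it is sufficient when $m+n+1\ge3$.

Suppose that $m+n\le1$ and $\nu(M)+\nu(N)\le1$. The deleted joins of three points, of $K_5$ and of $K_{3,3}$ are the antipodal spheres $S^1$, $S^3$ and $S^3$ \cite{Gr,Ma}. So the module of a set of at least three points, or of a non-planar graph, has a morphism to $(\Z,1)$ and has weight 1. The two weights are not both 1. Hence one factor, say $M$, has at most two points or is a planar graph. In either case $M$ embeds into $S^{2m}$. The complex $N$ embeds as a proper subset of $S^{2n+1}$. Thus $M*N$ embeds as a proper subset of $S^{2m}*S^{2n+1}=S^{2(m+n+1)}$, as required.

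Finally, if both weights are positive, then the two deleted joins have Smith indices $2m+2$ and $2n+2$. By Theorem~\ref{t:smith}, their join has index at least $2m+2n+3$. By Proposition~\ref{p:known}(1), an embedding of $M*N$ into $\R^k$ then requires $k\ge2(m+n+1)$.
\end{proof}

The existence statements rest on the next result, which is proved in Section~\ref{s:real}.

\begin{proposition}\label{p:real}
For every pointed module $(H,x)$ and every $m\ge2$, there is an $m$-dimensional complex $M$ with $H(M^{*2}_\Delta)\cong(H,x)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:values}]
The first two assertions are Proposition~\ref{p:min} and Corollary~\ref{c:basic}. For the third, apply Proposition~\ref{p:real} to the modules of Lemma~\ref{l:models}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
The formula for $\nu(M*N)$ follows from \eqref{eq:join} and Proposition~\ref{p:odot}. Statement (1) is then Theorem~\ref{t:main} applied to $M_1*\dots*M_{r-1}$ and $M_r$.

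For (2), put $q_k=0.\two^k\zero^k\twos$ for $1\le k<r$. By Lemma~\ref{l:concat} and induction,
\[
q_{k_1}\odot\dots\odot q_{k_l}=0.\two^{k_1}\zero^{k_1}\cdots\two^{k_l}\zero^{k_l}\twos\qquad\text{for }k_1<\dots<k_l.
\]
Let $q$ be the product of all the $q_k$. By Theorem~\ref{t:values} there are complexes of the prescribed dimensions with $\nu(M_k)=q_k$ for $k<r$, and $\nu(M_r)=1-q$. Their join has weight $q\odot(1-q)=0$, so it embeds.

If $M_r$ is omitted, the remaining join has weight $q>0$. Suppose that $M_j$ is omitted for some $j<r$. Let $q'$ be the product of the other $q_k$, the empty product being 1. The expansions of $q$ and $q'$ share the blocks $\two^k\zero^k$ with $k<j$. After these, $q$ continues with $\two^j\zero$, and $q'$ with $\two^{j+1}$. Hence $q'>q$, and $q'\odot(1-q)>0$. So every join of $r-1$ of the complexes has positive weight. The same holds for fewer factors, since a product with a null factor is null. None of these joins embeds into double dimension.
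\end{proof}

\section{Construction of a Complex with a Given Module}\label{s:real}

We prove Proposition~\ref{p:real} by realizing $(H,x)$ on a subcomplex of a deleted join. The first lemma shows that this is enough. We write $[\sigma]$ for the cohomology class dual to an oriented top-dimensional simplex $\sigma$. We use the following consequence of the exact sequence of a pair: in the top degree, restriction to a subcomplex is onto, and its kernel is generated by the classes of the top simplices outside the subcomplex.

\begin{lemma}\label{l:touch}
Let $B$ be a complex of dimension $m\ge2$, and let $Y$ be an invariant subcomplex of $B^{*2}_\Delta$. Then there is an $m$-dimensional complex $M$ with $H(M^{*2}_\Delta)\cong H(Y)$ as pointed modules.
\end{lemma}

\begin{proof}
For each unordered pair of disjoint $m$-simplices $\sigma,\tau$ of $B$ with $\sigma*\tau\notin Y$, identify an interior point of $\sigma$ with an interior point of $\tau$. Use different points for different pairs. Let $\pi\colon B\to M$ be the quotient map, and triangulate $M$ by the image of a sufficiently fine subdivision of $B$. Up to homotopy, $M$ is $B$ with some arcs attached. Since $m\ge2$, the map $\pi$ identifies $H^m(M)$ with $H^m(B)$. It therefore identifies $H^{2m+1}(M*M)$ with $H^{2m+1}(B*B)=H^m(B)\otimes H^m(B)$.

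If $\alpha*\beta$ is a simplex of $Y$, then $\pi(\alpha)$ and $\pi(\beta)$ are disjoint subcomplexes of $M$. So $\pi*\pi$ maps $Y$ equivariantly into $M^{*2}_\Delta$. Restriction to $Y$ thus factors into two surjections
\[
H^m(B)\otimes H^m(B)\longrightarrow H(M^{*2}_\Delta)\longrightarrow H(Y),
\]
the second of which is a morphism of pointed modules.

The kernel of the composite is generated by the classes $[\sigma]\otimes[\tau]$, where $\sigma,\tau$ are $m$-simplices with $\sigma*\tau\notin Y$. For each such pair, $\pi(\sigma)$ and $\pi(\tau)$ meet. So they contain $m$-simplices $\sigma'$ and $\tau'$ of $M$ with a common vertex. Then $[\sigma]\otimes[\tau]=\pm[\sigma']\otimes[\tau']$ already vanishes in $H(M^{*2}_\Delta)$. Hence the second surjection is an isomorphism.
\end{proof}

\begin{lemma}\label{l:pres}
Every pointed module $(H,x)$ has a finite presentation
\[
H=(\Z g_0\oplus\Lambda g_1\oplus\dots\oplus\Lambda g_k)\Big/\sum_j\Lambda r_j,\qquad r_j=\sum_{i\in J_j}u_{ij}g_i,
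\]
in which $g_0$ is invariant and represents $x$, all $u_{ij}$ lie in $\{\pm1,\pm t\}$, the sets $J_j$ are non-empty, any two of them share at most one index, and exactly one of them contains $0$.
\end{lemma}

\begin{proof}
Start with a finite presentation over $\Lambda$ whose first generator $g_1$ represents $x$. Write each non-zero relator as a sum of terms $ug_i$ with $u\in\{\pm1,\pm t\}$, allowing repetitions. Replace each occurrence of a term by a new generator $g'$, and add the relator $g'-ug_i$. Finally add the summand $\Z g_0$ and the relator $g_0-g_1$. This last step does not change the module, because $dx=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:real}]
Take a presentation as in Lemma~\ref{l:pres}. For each generator we choose a block $B_i$ and an invariant subcomplex $X_i$ of its deleted join.

Let $B_0$ be the join of $m+1$ three-point sets, and let $X_0$ be its whole deleted join. This is a join of $m+1$ hexagons, so it is an antipodal $(2m+1)$-sphere. We identify $H(X_0)$ with $\Z g_0$. For $i\ge1$, let $B_i$ be the disjoint union of two triangulated $m$-spheres $S_i$ and $S_i'$, and put
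\[
X_i=(S_i*S_i')\sqcup(S_i'*S_i).
\]
The involution exchanges these two $(2m+1)$-spheres, and we identify $H(X_i)$ with $\Lambda g_i$.

For every $j$ and every $i\in J_j$, choose oriented $m$-simplices $\sigma_{ij},\tau_{ij}$ of $B_i$ such that $\sigma_{ij}*\tau_{ij}$ belongs to $X_i$ and has class $u_{ij}g_i$ in $H(X_i)$. If the spheres are triangulated finely enough, all simplices chosen in one block can be taken pairwise disjoint. In $B_0$ only one pair is needed.

For each $j$, glue the $\sigma_{ij}$, $i\in J_j$, to a single simplex $\sigma_j$ by orientation-preserving simplicial isomorphisms. Glue the $\tau_{ij}$ to a simplex $\tau_j$ in the same way. Each block embeds in the resulting space $B$. Two blocks are either disjoint or share exactly $\sigma_j\sqcup\tau_j$ for a single $j$. In at least one of the two blocks, $\sigma_j$ and $\tau_j$ lie in different components. It follows that $B$ is an $m$-dimensional simplicial complex. It also follows that, inside $B^{*2}_\Delta$, two of the $X_i$ are either disjoint or meet exactly in $(\sigma_j*\tau_j)\sqcup(\tau_j*\sigma_j)$.

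Let $X=X_0\cup\dots\cup X_k$. Each $X_i$ meets the union of the preceding ones in a disjoint union of closed simplices. By the Mayer--Vietoris sequence, restriction gives an isomorphism
\[
H(X)\cong\Z g_0\oplus\Lambda g_1\oplus\dots\oplus\Lambda g_k.
\]
The distinguished coset is that of $g_0$. Indeed, its first coordinate is odd by naturality, and every invariant element of $\Lambda g_i$ lies in $s\Lambda g_i$. By construction, $[\sigma_j*\tau_j]$ corresponds to $r_j$, and so $[\tau_j*\sigma_j]$ corresponds to $\pm tr_j$.

Remove from $X$ the interiors of all the top simplices $\sigma_j*\tau_j$ and $\tau_j*\sigma_j$. This leaves an invariant subcomplex $Y$ of $B^{*2}_\Delta$ with
\[
H(Y)=H(X)\Big/\sum_j\Lambda r_j\cong(H,x).
\]
Lemma~\ref{l:touch} completes the proof.
\end{proof}

\section{Discussion}

\subsection{Sums of Many Weights}
For two factors, the criterion can be written as $\sum_i(1-\nu(M_i))\ge1$. No rule of this form covers all numbers of factors. Suppose that a real-valued invariant $g$ had the property that the obstruction of $M_1*\dots*M_r$ vanishes exactly when $\sum_ig(M_i)\ge1$, for every $r\ge1$. Take $M$ of weight $2/3$ and $N$ of weight $1/3$. The module $(\Z_2,1)$ is its own tensor square, so every join power of $M$ has weight $2/3$. This forces $g(M)\le0$. Also $g(N)<1$. But $M*N$ embeds, so $g(M)+g(N)\ge1$, a contradiction.

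\subsection{Open Questions}
We can compute $q\odot q'$ for any given $q$ and $q'$, but apart from special cases such as Lemma~\ref{l:concat} we have no rule that works on the digits alone. It would be interesting to find one.

We have also not determined the structure of $\Gamma_p$. The analogy with \cite{DHST} suggests that its elements are classified by finite sequences of integers in a lexicographic order. Such a description would make Theorem~\ref{t:smith} as explicit as Theorem~\ref{t:main}.

\end{document}
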